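\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\begin{document}
\title{Optimal Sobolev exponents for the composition of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On $\R^n$ and on closed $n$-manifolds we determine all exponents $\sigma$, $s>n/2$ and $t\ge0$ for which the composition $H^\sigma\times H^s\to H^t$ is a $C^r$-map, with no invertibility assumption on the inner map. For $s>n/2+1$ we also find the exact range for inner maps of rank at least $k$, and for the inversion of diffeomorphisms.
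\end{abstract}

\section{Introduction}

Since the work of Ebin and Marsden \cite{EM} on the Euler equation, spaces of Sobolev maps have served as configuration spaces for many geometric evolution problems. To work with them one needs to know the regularity of the composition $\mu(f,g)=f\circ g$ and of the inversion $\inv(\varphi)=\varphi^{-1}$. Let $\D^s$ be the group of $H^s$-diffeomorphisms of $\R^n$ or of a closed oriented $n$-manifold $M$. Inci, Kappeler and Topalov \cite{IKT} proved that for real $s>n/2+1$
\[
\mu:H^{s+r}\times\D^s\to H^s\qquad\text{and}\qquad \inv:\D^{s+r}\to\D^s
\]
are $C^r$-maps. They observed that the available arguments require one of the two factors to be invertible or smooth, and they left open whether $H^s(M,M)$ is closed under composition for integers $s>n/2$.

\medskip

We remove the invertibility assumption, lower the bound on $s$ to $n/2$, and let the three Sobolev exponents vary independently. The resulting conditions are necessary and sufficient, endpoints included. They depend on the dimension $d$ of the intermediate space and on a lower bound $k$ for the rank of the inner map; $k=0$ means that there is no restriction. Throughout, $n,d\ge1$, $0\le k\le\min(n,d)$ and $r\ge0$ are integers, and $s$ is a real number with
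\begin{equation}\label{standing}
s>n/2\quad\text{if }k=0,\qquad\qquad s>n/2+1\quad\text{if }k\ge1.
\end{equation}

\begin{Def}\label{adm}
Let $t\ge0$. A real number $\tau$ is \emph{admissible} (for $s,t,d,k$) if $t\le s$ and the following holds.
\begin{itemize}
\item[(a)] If $k=0$,
\[
\tau\ \ge\ \frac d2+\max\Big\{t-\frac12,\ \frac ts\Big\},
\]
with strict inequality when $t=0$ or $t=s\le3/2$.
\item[(b)] If $k\ge1$,
\[
\tau\ \ge\ t+\frac{d-k}2,
\]
with strict inequality when $t=0$ and $k<d$.
\end{itemize}
\end{Def}

We call $\mu$ a $C^r$-map on a product of Sobolev spaces if the composition, defined for $f\in C_c^\infty$, extends to such a map. For $f\in H^\sigma$ with $\sigma>d/2$ the extension is the pointwise composition.

\medskip

We begin with the Euclidean space. Let $\E^s_0(\R^n)=\id+H^s(\R^n,\R^n)$, and for $k\ge1$ let $\E^s_k(\R^n)$ be the open subset of maps whose differential has rank at least $k$ at every point. By Hadamard's theorem, $\E^s_n(\R^n)$ is the group $\D^s(\R^n)$.

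\begin{Th}\label{thm1}
\emph{(i)} Assume \eqref{standing} and let $d=n$, $\sigma\in\R$, $t\ge0$. Then
\[
\mu:H^\sigma(\R^n)\times\E^s_k(\R^n)\to H^t(\R^n)
\]
is a $C^r$-map if and only if $\sigma-r$ is admissible. If $s\le n/2+1$, this remains true with any nonempty open subset in place of $\E^s_0(\R^n)$.

\emph{(ii)} Let $s>n/2+1$ and $t\in\R$. Then
\[
\inv:\D^s(\R^n)\to\id+H^t(\R^n,\R^n)
\]
is a $C^r$-map if and only if $t+r\le s$.
\end{Th}

\begin{Rem}
The case $k=n$, $t=s$, $\sigma=s+r$ of (i) and the case $t=s-r>n/2+1$ of (ii) are the results of \cite{IKT}. The last assertion of (i) shows that their hypothesis on $s$ cannot be weakened: if $n/2<s\le n/2+1$, then $\mu:H^{s+r}\times\U\to H^s$ is not $C^r$ for any nonempty open set $\U\subseteq\E_0^s(\R^n)$.
\end{Rem}

\begin{Rem}
Each drop in rank costs half a derivative, down to rank one. The main point is the case $k=0$. For $t=s>3/2$ the condition reads
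\[
\sigma\ge s+r+\frac{d-1}2 .
\]
Thus a map with arbitrary critical points and self-intersections costs no more than the restriction of $f$ to a straight line. The second threshold, $t/s$, comes from small rapid oscillations of the inner map.
\end{Rem}

Now let $M$ be a closed manifold of dimension $n$, and let $N$ be a closed manifold of dimension $d$ or $\R^d$. Write $H^s_0(M,N)=H^s(M,N)$, and for $k\ge1$ let $H^s_k(M,N)$ be the open subset of maps of rank at least $k$ at every point. Let $\D^s(M)$ be the set of $C^1$-diffeomorphisms in $H^s(M,M)$, and fix a smooth embedding $\iota:M\to\R^p$.

\begin{Th}\label{thm2}
\emph{(i)} Assume \eqref{standing} and $H^s_k(M,N)\ne\emptyset$, and let $\sigma\in\R$, $t\ge0$. Then
\[
\mu:H^\sigma(N)\times H^s_k(M,N)\to H^t(M)
\]
is a $C^r$-map if and only if $\sigma-r$ is admissible. If $s\le n/2+1$, this remains true with any nonempty open subset in place of $H^s(M,N)$.

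\emph{(ii)} Let $s>n/2+1$ and $t\in\R$. Then $\D^s(M)\to H^t(M,\R^p)$, $\varphi\mapsto\iota\circ\varphi^{-1}$, is a $C^r$-map if and only if $t+r\le s$.
\end{Th}

\begin{Rem}
If $P$ is a properly embedded submanifold of a Euclidean space and $t>n/2$, then $H^t(M,P)$ is a submanifold of the corresponding space of vector-valued functions. Hence, for $\sigma>d/2$, $t>n/2$ and admissible $\sigma-r$, the composition $H^\sigma(N,P)\times H^s_k(M,N)\to H^t(M,P)$ is $C^r$ as well. In the same way (ii) applies to the target $H^t(M,M)$. So Theorem \ref{thm2} contains \cite[Theorem 1.2]{IKT}.
\end{Rem}

The question of \cite{IKT} can now be answered with the exact exponent.

\begin{Coro}\label{cor}
Let $s>n/2$ and $t\ge0$. Then $\iota\circ f\circ g\in H^t(M,\R^p)$ for all $f,g\in H^s(M,M)$ if and only if
\[
t\le\min\Big\{s-\frac{n-1}2,\ s\Big(s-\frac n2\Big)\Big\}\quad\text{and}\quad (n,s,t)\ne(1,\tfrac32,\tfrac32).
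\]
In particular, $H^s(M,M)$ is closed under composition if and only if $n=1$ and $s>3/2$.
\end{Coro}

The failure for $n\ge2$ can be seen from the trace theorem alone. The content of the corollary is the precise amount of regularity that survives.

\medskip

The closest earlier work on the case $k=0$ concerns superposition operators; see the surveys \cite{B3,BS} and \cite[Chapter 5]{RS}. For $d=1$ and $t=s>3/2$ it is known that functions of class $H^s$ act on $H^s$. This is due to Bourdaud \cite{B1} for integer $s$. For real $s$ see Bourdaud, Moussai and Sickel \cite{BMS} and Moussai \cite{Mo}. Continuity and differentiability of such operators are studied in \cite{BM,L}. For $d>1$ and integer $t=s\ge2$, Bourdaud \cite{B2} gave a sufficient condition weaker than boundedness of the derivatives of $f$ up to order $s$, and left its necessity open. In that integer case we claim no novelty for the boundedness of $f\mapsto f\circ g$ strictly above the threshold. To our knowledge, the endpoint for $d>1$, the full range of real $s$ and $t$, and the resulting classification are new. Our results are optimal within the Sobolev scale; we do not characterize all individual functions that act on a given space.

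The proof for $k=0$ approximates $f$ and $g$ locally by polynomials, in the manner of \cite{Do}, and so reduces the problem to a weighted count of the times a scalar function crosses a level. Bounding such multiplicities by a variation of the inner function is an idea from the scalar theory \cite{BLS,BMS}, as are the reduction to lines and the use of oscillating test functions. Estimates near groups of zeros also appear in the Glaeser inequalities of \cite{GG}. For $k\ge1$ we reduce to the continuity theorem of \cite{IKT} in a higher dimension. Sections \ref{sec2} and \ref{sec3} prove that our conditions are sufficient, and Section \ref{sec4} that they are necessary.

\section{Composition of maps on $\R^n$}\label{sec2}

\subsection{Sobolev spaces and polynomial approximation}

We write $\|\cdot\|_s$ for the $H^s$-norm and $\|\cdot\|_\infty$ for the supremum norm. Elements of $H^s(\R^n)$, $s>n/2$, are identified with their continuous representatives. We use the following known facts.

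\begin{itemize}
\item[(F1)] For $s>n/2$ and $0\le t\le s$, multiplication $H^s\times H^t\to H^t$ is bounded \cite[Section 2.1]{IKT}.
\item[(F2)] For real $s>n/2+1$, $\D^s(\R^n)$ is open in $\id+H^s$ and is a topological group. Composition $H^t\times\D^s\to H^t$ is continuous for $0\le t\le s$. The map $H^{s-1}\times\D^s\to H^{s-1}$, $(\rho,\varphi)\mapsto\rho/\det d\varphi$, is continuous \cite[Appendix B]{IKT}. By linearity in $f$, the bound $\|f\circ\varphi\|_t\le C\|f\|_t$ holds locally uniformly in $\varphi$.
\item[(F3)] For $t>0$, restriction $H^{t+m/2}(\R^{n+m})\to H^t(\R^n)$ is bounded. For $a\ne b$ and $0<\vartheta<1$, $(B^a_{2,q},H^b)_{\vartheta,2}=H^{(1-\vartheta)a+\vartheta b}$. Moreover $B^a_{2,2}=H^a$, and $B^{d/2}_{2,1}(\R^d)$ embeds into the bounded continuous functions \cite[Chapter 6]{BL}.
\item[(F4)] For $t\ge0$ and $\chi\in C_c^\infty(\R^n)$ one has $\sum_{z\in\Z^n}\|\chi\,u(\cdot+z)\|_t^2\le C\|u\|_t^2$. If the integer translates of $\chi$ sum to one, the reverse inequality also holds \cite[Section 2.4.7]{Tr}.
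\end{itemize}

For a function $u$ on a set $A$ put $E_L(u,A)=\inf_P\sup_A|u-P|$, where $P$ ranges over the polynomials of degree at most $L$. For a closed cube $Q$, let $\ell(Q)$ be its side and $\lambda Q$ the concentric cube of side $\lambda\ell(Q)$. For $f$ on $\R^d$ let
\[
\omega_f(\delta)=\sup\big\{|f(y)-f(y')|\ :\ \max\nolimits_i|y_i-y_i'|\le\delta\big\}.
\]
The next lemma is standard, and we prove it in the appendix.

\begin{Lemma}\label{osc}
\emph{(i)} If $\alpha>0$ and $L\ge d/2+\alpha$, then, summing over all dyadic cubes of $\R^d$,
\[
\sum_Q\ell(Q)^{-2\alpha}E_L(f,7Q)^2\le C\|f\|_{d/2+\alpha}^2 .
\]
\emph{(ii)} If $0<\beta<1$, then $\sum_{\delta\in2^{\Z}}\delta^{-2\beta}\omega_f(\delta)^2\le C\|f\|_{d/2+\beta}^2$.

\noindent\emph{(iii)} If $K\ge t>0$ and $u$ is continuous with compact support in $\R$, then, summing over dyadic intervals,
\[
\|u\|_t^2\le C\|u\|_0^2+C\sum_{|I|\le1}|I|^{1-2t}E_K(u,3I)^2 .
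\]
\end{Lemma}

\subsection{Crossings of a level}

In this subsection and the next, $k=0$ and $s>1/2$. We write an admissible exponent as $\tau=d/2+\alpha$. By Definition \ref{adm},
\begin{equation}\label{alpha}
\alpha\ge t-\tfrac12,\qquad\alpha\ge t/s,\qquad\text{and }\ \alpha>1\ \text{ if }t=s .
\end{equation}
Let $q$ be the integer with $q<s\le q+1$. For an interval $J$ put $|v|_{s,J}=\|v^{(q+1)}\|_{L^2(J)}$ if $s=q+1$, and otherwise
\[
|v|_{s,J}^2=\int_J\int_J\frac{|v^{(q)}(x)-v^{(q)}(x')|^2}{|x-x'|^{1+2(s-q)}}\,dx\,dx' .
\]
If each point belongs to at most $b$ of the intervals $J_j$, then $\sum_j|v|_{s,J_j}^2\le Cb\|v\|_s^2$.

\begin{Lemma}\label{zeros}
If $v\in H^s(0,1)$ has at least $q+1$ distinct zeros in $[0,1]$ and $v(0)=v(1)=0$, then $\|v\|_{H^s(0,1)}\le C|v|_{s,[0,1]}$, where $C$ depends only on $s$.
\end{Lemma}

\begin{proof}
By the Bramble--Hilbert lemma \cite{DS}, $v=P+w$ with $\deg P\le q$ and $\|w\|_{H^s(0,1)}\le C|v|_{s,[0,1]}$. It remains to bound $P$. If $q=0$, then $P=-w(0)$. If $q\ge1$, choose zeros $0=x_0<\dots<x_q=1$ and note that $H^s\subseteq C^{q-1}$. The divided differences of $w$ of order at most $q-1$ are bounded by $\|w\|_{C^{q-1}}$. The divided difference of order $q$ is the difference of two of these, divided by $x_q-x_0=1$. Since $P$ interpolates $-w$ at the points $x_j$, Newton's formula bounds its coefficients by $C\|w\|_{C^{q-1}}$.
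\end{proof}

\begin{Lemma}\label{cross}
Let $1/2<t\le s$ and assume \eqref{alpha}. Let $g\in H^s(\R)$ with $\|g\|_\infty\le R$, and let $y\in\R$. Let $A_1,\dots,A_l$ be pairwise disjoint, nondegenerate compact subintervals of $[-T,T]$, on each of which $g$ takes the value $y$. Then
\[
\sum_{j=1}^l\big(\osc_{A_j}g\big)^{2\alpha}|A_j|^{1-2t}\le C\big(1+\|g\|_s^2\big),
\]
where $C$ depends only on $s,t,\alpha,R,T$.
\end{Lemma}

\begin{proof}
Put
\[
\gamma=\frac{t-1/2}\alpha\in(0,1],\qquad\beta=\min(\alpha,1)\ge\frac ts,\qquad\theta=\frac\beta\alpha .
\]
We claim that $\theta':=\gamma/(s-1/2)$ satisfies $\theta'<1$ and $\theta'\le\theta$. If $\alpha>1$, then $\theta'\le1/\alpha=\theta<1$. If $\alpha\le1$, then $\theta=1$ and $t<s$, so $\gamma\le s-s/(2t)<s-1/2$.

Let $[v]_\gamma=\sup|v(x)-v(x')|/|x-x'|^\gamma$. For $v\in H^s(\R)$ with Littlewood--Paley pieces $v_j$, Bernstein's inequality gives
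\[
[v]_\gamma\le C\sum_{j\ge0}2^{j\gamma}\|v_j\|_\infty\le C\sum_{j\ge0}2^{j\gamma}\min\big\{\|v\|_\infty,\,2^{-j(s-1/2)}\|v\|_s\big\}\le C\|v\|_\infty^{1-\theta'}\|v\|_s^{\theta'}.
\]
Since $\|v\|_\infty\le C\|v\|_s$, we may replace $\theta'$ by $\theta$. Thus
\begin{equation}\label{gn}
[v]_\gamma^{2\alpha}\le C\|v\|_\infty^{2(\alpha-\beta)}\|v\|_s^{2\beta}.
\end{equation}
The same inequality holds on $[0,1]$, because extension by higher order reflection is bounded for both norms on the right.

Number the $A_j$ from left to right and choose $x_j\in A_j$ with $g(x_j)=y$. For $2\le j\le l-q-1$ let $J_j=[x_{j-1},x_{j+q+1}]$, an interval containing $A_j$. The function $v(x)=g(x_{j-1}+|J_j|x)-y$ on $[0,1]$ satisfies the hypotheses of Lemma \ref{zeros}, and
\[
\|v\|_\infty\le2R,\qquad|v|_{s,[0,1]}^2=|J_j|^{2s-1}|g|_{s,J_j}^2,\qquad\osc_{A_j}g\le[v]_\gamma\big(|A_j|/|J_j|\big)^\gamma .
\]
As $2\alpha\gamma=2t-1$, Lemma \ref{zeros} and \eqref{gn} give
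\[
\big(\osc_{A_j}g\big)^{2\alpha}|A_j|^{1-2t}\le[v]_\gamma^{2\alpha}|J_j|^{1-2t}\le C|J_j|^{(1-\beta)+2(\beta s-t)}|g|_{s,J_j}^{2\beta}.
\]
Since $\beta s\ge t$ and $|J_j|\le2T$, the right side is at most $C(|J_j|+|g|_{s,J_j}^2)$. Each point lies in at most $q+3$ of the $J_j$, so these terms sum to at most $C(1+\|g\|_s^2)$.

At most $q+2$ indices remain. Each contributes at most $[g]_\gamma^{2\alpha}$, and $[g]_\gamma^{2\alpha}\le C(1+\|g\|_s^2)$ by \eqref{gn}.
\end{proof}

\subsection{Arbitrary inner maps}

The following estimate is the core of the paper.

\begin{Prop}\label{main}
Let $s>n/2$ and let $\tau$ be admissible for $k=0$. If $g\in H^s(\R^n,\R^d)$ is supported in $[-T,T]^n$ and $\|g\|_\infty\le R$, then for all $f\in H^\tau(\R^d)$
\begin{equation}\label{mainest}
\|f\circ g-f(0)\|_t\le C\|f\|_\tau\big(1+\|g\|_s\big),
\end{equation}
where $C$ depends only on $n,d,s,t,\tau,R,T$.
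\end{Prop}

\begin{proof}
By Plancherel's theorem, $\|u\|_t^2$ is equivalent to the sum, over the coordinate directions, of the integrals of $\|u|_\lambda\|^2_{H^t(\R)}$ over the lines $\lambda$ in that direction. The same holds for $s$. Only lines meeting $[-T,T]^n$ contribute, so it suffices to prove the square of \eqref{mainest} on each line and integrate. We therefore assume $n=1$.

Put $u=f\circ g-f(0)$. It is supported in $[-T,T]$, so $\|u\|_0\le C\|f\|_\infty\le C\|f\|_\tau$. This settles the case $t=0$. In Steps 1--3 we assume $t>1/2$.

\emph{Step 1: local approximation.} Fix an integer $L\ge\max(s,\tau)$. Let $\mathcal I$ be the set of dyadic intervals $I$ with $|I|\le1$ such that $g$ is not constant on $3I$. These intervals $3I$ lie in $[-T-3,T+3]$. For $I\in\mathcal I$ put
\[
a_I=\max_i\osc_{3I}g_i,\qquad e_I=\max_iE_L(g_i,3I)\le a_I/2 .
\]
Lemma \ref{osc}(i), in dimension one, gives
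\begin{equation}\label{eI}
\sum_{I\in\mathcal I}|I|^{1-2s}e_I^2\le C\|g\|_s^2 .
\end{equation}
Choose a dyadic cube $Q_I\subseteq\R^d$ with $\ell(Q_I)\le a_I<2\ell(Q_I)$ that contains the image under $g$ of the center of $I$. Let $P$ be the polynomial curve whose components are best approximations of degree at most $L$ to the $g_i$ on $3I$. Then $g(3I)\subseteq5Q_I$ and $P(3I)\subseteq7Q_I$. If $F$ is a polynomial on $\R^d$ of degree at most $L$, then $F\circ P$ has degree at most $L^2$, and on $3I$
\[
|f\circ g-F\circ P|\le\omega_f(e_I)+\sup_{7Q_I}|f-F| .
\]
Hence $E_{L^2}(u,3I)\le\omega_f(e_I)+E_L(f,7Q_I)$. By Lemma \ref{osc}(iii), it suffices to bound
\[
S_1=\sum_{I\in\mathcal I}|I|^{1-2t}\omega_f(e_I)^2\quad\text{and}\quad S_2=\sum_{I\in\mathcal I}|I|^{1-2t}E_L(f,7Q_I)^2
\]
by $C\|f\|_\tau^2(1+\|g\|_s^2)$.

\emph{Step 2: the sum $S_1$.} If $t=s$, then $\alpha>1$, so $\omega_f(\delta)\le C\|f\|_\tau\delta$ and \eqref{eI} gives the bound.

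Let $t<s$. For $\delta\in2^\Z$ consider the intervals with $\delta/2<e_I\le\delta$. There are at most $C/\ell$ intervals of length $\ell$ in $\mathcal I$. So the sum of $|I|^{1-2t}$ over those with $|I|\ge\delta^{1/s}$ is at most $C\delta^{-2t/s}$. Each of the others satisfies
\[
|I|^{1-2t}\le\delta^{2(s-t)/s}|I|^{1-2s}\le4\delta^{-2t/s}|I|^{1-2s}e_I^2 .
\]
By \eqref{eI} and Lemma \ref{osc}(ii) with $\beta=t/s\le\alpha$,
\[
S_1\le C\big(1+\|g\|_s^2\big)\sum_{\delta\in2^\Z}\delta^{-2t/s}\omega_f(\delta)^2\le C\big(1+\|g\|_s^2\big)\|f\|_\tau^2 .
\]

\emph{Step 3: the sum $S_2$.} By Lemma \ref{osc}(i) it is enough to show, for every dyadic cube $Q$ with side $a$, that
\begin{equation}\label{count}
a^{2\alpha}\sum_{I:\,Q_I=Q}|I|^{1-2t}\le C\big(1+\|g\|_s^2\big).
\end{equation}
The sum has finitely many terms, since $g$ is uniformly continuous. If $Q_I=Q$, then for some $i$ the interval $g_i(3I)$ has length at least $a$, and hence contains a point $y\in a\Z$. As $g(3I)\subseteq5Q$, there are at most $6d$ possible pairs $(i,y)$. It therefore suffices to treat the family $\mathcal F$ of intervals belonging to one pair.

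Go through $\mathcal F$ in order of nondecreasing length, and keep $I$ if $3I$ is disjoint from the triples of all intervals kept before. Call the kept intervals $I_1,\dots,I_l$. For every $I\in\mathcal F$ there is a $j$ with $|I_j|\le|I|$ and $3I\cap3I_j\ne\emptyset$. For fixed $j$, at most seven dyadic intervals of each length have this property. Since $t>1/2$, summing a geometric series gives
\[
\sum_{I\in\mathcal F}|I|^{1-2t}\le C\sum_{j=1}^l|I_j|^{1-2t}.
\]
The intervals $A_j=3I_j$ are disjoint. On each of them $g_i$ takes the value $y$ and has oscillation at least $a$. Lemma \ref{cross} now yields \eqref{count}.

\emph{Step 4: the case $0<t\le1/2$.} Choose $t_1\in(1/2,s)$ so close to $1/2$ that $t_1-1/2\le t_1/s$. The linear operator $f\mapsto f\circ g-f(0)$ is bounded from $B^{d/2}_{2,1}$ to $L^2$ with norm at most $C$. By Steps 1--3 it is bounded from $H^{d/2+t_1/s}$ to $H^{t_1}$ with norm at most $C(1+\|g\|_s)$. Interpolation (F3) with $\vartheta=t/t_1$ gives \eqref{mainest} for $\tau=d/2+t/s$, and hence for all larger $\tau$.
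\end{proof}

\subsection{Inner maps of rank at least $k$}

We first show that an $H^s$-immersion is locally the restriction of a diffeomorphism with $m/2$ more derivatives, where $m$ is the codimension.

\begin{Lemma}\label{straight}
Let $s>n/2+1$ and $m\ge0$. Let $G_0\in H^s(\R^n,\R^{n+m})$ have injective differential at $x_0$. Then there are a neighborhood $V$ of $x_0$, an invertible affine map $\Lambda$ of $\R^{n+m}$, and a continuous affine map $G\mapsto\Phi_G\in\D^{s+m/2}(\R^{n+m})$, defined for $G$ near $G_0$, such that $G(x)=\Lambda(\Phi_G(x,0))$ for $x\in V$.
\end{Lemma}

\begin{proof}
For $w\in H^s(\R^n)$ and $(x,z)\in\R^n\times\R^m$ set
\[
(Ww)(x,z)=e^{-|z|^2}(4\pi)^{-n/2}\int_{\R^n}e^{-|y|^2/4}\,w(x+|z|y)\,dy .
\]
Then $(Ww)(x,0)=w(x)$, and $Ww$ has Lipschitz constant at most $C\|w\|_{C^1}$. With $\langle\xi\rangle^2=1+|\xi|^2$, the Fourier transform of $Ww$ is $c\langle\xi\rangle^{-m}e^{-|\zeta|^2/(4\langle\xi\rangle^2)}\hat w(\xi)$. Integrating first in $\zeta$ gives $\|Ww\|_{s+m/2}\le C\|w\|_s$.

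Choose $\Lambda$ with $\Lambda(x,0)=G_0(x_0)+d_{x_0}G_0\,(x-x_0)$. Take $\psi\in C_c^\infty(\R^n)$ equal to one near $0$, and put
\[
w_G(x)=\psi\big((x-x_0)/\delta\big)\big(\Lambda^{-1}G(x)-(x,0)\big),\qquad\Phi_G=\id+Ww_G .
\]
Since $G_0$ is $C^1$, we have $\|w_{G_0}\|_{C^1}\to0$ as $\delta\to0$. Fix a small $\delta$. For $G$ near $G_0$ the map $Ww_G$ then has Lipschitz constant at most $1/2$. As $s+m/2>(n+m)/2+1$, it follows that $\Phi_G\in\D^{s+m/2}(\R^{n+m})$.
\end{proof}

For $\chi\in C_c^\infty(\R^n)$ let $\U_\chi$ be the open set of those $g\in H^s(\R^n,\R^d)$ that have rank at least $k$ on $\supp\chi$. For $k=0$ this is the whole space.

\begin{Prop}\label{local}
Assume \eqref{standing} and let $\tau$ be admissible. Then
\[
\|\chi\cdot(f\circ g)\|_t\le C\|f\|_\tau\qquad\text{for all }f\in C_c^\infty(\R^d),
\]
locally uniformly in $g\in\U_\chi$. If $k=0$, the bound is uniform on bounded sets.
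\end{Prop}

\begin{proof}
If $k=0$, multiply $g$ by a cutoff equal to one on $\supp\chi$ and apply Proposition \ref{main}.

Let $k\ge1$ and $m=d-k$. If $t=0<m$, replace $t$ by a small positive number; $\tau$ stays admissible. Fix $g_0\in\U_\chi$. By a partition of unity it suffices to work near one point $x_0\in\supp\chi$. After permuting coordinates, write $x=(x',x'')\in\R^k\times\R^{n-k}$ with $\partial_{x'}g_0(x_0)$ injective. Let $G(x)=(g(x),x'')\in\R^{n+m}$, the second component being cut off away from $x_0$. For $g=g_0$ this map has injective differential at $x_0$.

Put $F(y,x'')=f(y)\psi(x'')$, where $\psi\in C_c^\infty(\R^{n-k})$ equals one near $x_0''$. Then $\|F\|_{t+m/2}\le C\|f\|_\tau$. By Lemma \ref{straight}, for $g$ near $g_0$ and $x$ near $x_0$,
\[
f(g(x))=(F\circ\Lambda\circ\Phi_G)(x,0).
\]
By (F2) in dimension $n+m$, $\|F\circ\Lambda\circ\Phi_G\|_{t+m/2}\le C\|f\|_\tau$ for $g$ near $g_0$. If $m=0$ we are done, and otherwise the trace theorem (F3) completes the proof.
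\end{proof}

\subsection{Proof of Theorem \ref{thm1}: sufficiency}

Bounds that are linear in $f$ imply differentiability. The argument is a variant of the one in \cite[Section 2.3]{IKT}.

\begin{Lemma}\label{smooth}
Let $s>n/2$ and $0\le t\le s$. Let $\U$ be open in $H^s(\R^n,\R^d)$ or in $\E^s_0(\R^n)$. Put $A(g)f=\chi\cdot(f\circ g)$, where $\chi\in C_c^\infty$ or $\chi=1$. Suppose that $\|A(g)f\|_t\le C\|f\|_\tau$ for $f\in C_c^\infty$, locally uniformly in $g\in\U$, and extend $A(g)$ by density. Then for every $r\ge0$:
\begin{itemize}
\item[(a)] $(f,g)\mapsto A(g)f$ is a $C^r$-map $H^{\tau+r}\times\U\to H^t$;
\item[(b)] $g\mapsto A(g)$ is a $C^r$-map $\U\to L(H^{\tau+r+1};H^t)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $f\in C_c^\infty$ and small $h\in H^s$ we have, pointwise,
\begin{equation}\label{ftc}
A(g+h)f-A(g)f=\sum_i\int_0^1h_i\,A(g+\vartheta h)\partial_if\,d\vartheta .
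\end{equation}
Pairing with a test function and using (F1) shows that $A$ is locally Lipschitz with values in $L(H^{\tau+1};H^t)$. This gives (b) for $r=0$. Density and the locally uniform bound then give (a) for $r=0$. Consequently \eqref{ftc} holds for all $f\in H^{\tau+1}$, with a Riemann integral in $H^t$.

Assume (a) and (b) for some $r$, and consider $A(g)f$ on $H^{\tau+r+1}\times\U$. Its partial derivative in $f$ is $A(g)$, which is $C^r$ by (b). By \eqref{ftc}, its partial derivative in $g$ is $h\mapsto\sum_ih_iA(g)\partial_if$. This is $C^r$ with values in $L(H^s;H^t)$, by (a) and (F1). So (a) holds for $r+1$.

On $H^{\tau+r+2}$ the integrand in \eqref{ftc} is continuous in operator norm, by (b). Hence $A$ is differentiable, and its derivative $h\mapsto\sum_ih_iA(g)\partial_i$ is $C^r$, again by (b). So (b) holds for $r+1$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm1}(i)]
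Let $\tau=\sigma-r$ be admissible. By Lemma \ref{smooth}, it suffices to prove $\|f\circ\varphi\|_t\le C\|f\|_\tau$ for $\varphi=\id+h$ near a given $\id+h_0\in\E^s_k(\R^n)$.

Let $k=0$. Take $\chi\in C_c^\infty$ whose integer translates sum to one, and $\tilde\chi\in C_c^\infty$ equal to one on $\supp\chi$. For $z\in\Z^n$, the maps $g_z(x)=\tilde\chi(x)(x+h(x+z))$ form a bounded set in $H^s$, uniformly for $h$ near $h_0$. Choose $\psi\in C_c^\infty$ equal to one on all their ranges and put $f_z=\psi\,f(\cdot+z)$. Then $\chi\cdot(f\circ\varphi)(\cdot+z)=\chi\cdot(f_z\circ g_z)$. By (F4) and Proposition \ref{local},
\[
\|f\circ\varphi\|_t^2\le C\sum_z\|f_z\|_\tau^2\le C\|f\|_\tau^2 .
\]

Let $k\ge1$. Choose $\chi_1\in C_c^\infty$ with $\|(1-\chi_1)h_0\|_{C^1}$ so small that $\id+(1-\chi_1)h\in\D^s$ for $h$ near $h_0$. Take $\chi,\tilde\chi\in C_c^\infty$ equal to one near $\supp\chi_1$ and near $\supp\chi$, respectively. Then
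\[
f\circ\varphi=\chi\cdot\big(f\circ(\tilde\chi\varphi)\big)+(1-\chi)\cdot\big(f\circ(\id+(1-\chi_1)h)\big).
\]
Proposition \ref{local} bounds the first term. Since $\tau\ge t$, (F2) bounds the second.
\end{proof}

For the inverse map we differentiate the push-forward of densities, as in the classical Lagrange inversion formula. This moves all derivatives outside the nonlinear terms, so no lower bound on the target exponent is needed.

\begin{Prop}\label{inverse}
For $s>n/2+1$ and every $r\ge0$, the map
\[
H^s(\R^n)\times\D^s(\R^n)\to H^{s-r}(\R^n),\qquad(u,\varphi)\mapsto u\circ\varphi^{-1},
\]
is $C^r$.
\end{Prop}

\begin{proof}
For $\rho\in H^{s-1}$ put $\Pi(\varphi)\rho=(\rho/\det d\varphi)\circ\varphi^{-1}$. By (F2), this is jointly continuous with values in $H^{s-1}$. For test functions $w$ we have $\int w\,\Pi(\varphi)\rho=\int\rho\,(w\circ\varphi)$. Hence, for small $h\in H^s$,
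\begin{equation}\label{push}
\Pi(\varphi+h)\rho-\Pi(\varphi)\rho=-\sum_i\partial_i\int_0^1\Pi(\varphi+\vartheta h)(\rho h_i)\,d\vartheta .
\end{equation}
For $j\ge0$ let $Y_{j,r}$ be the space of bounded $j$-linear maps from $H^s$ to $H^{s-1-r}$. Define $\Pi_j(\varphi)\rho\in Y_{j,0}$ by
\[
(u_1,\dots,u_j)\ \mapsto\ \Pi(\varphi)(\rho u_1\cdots u_j)=\Pi(\varphi)\rho\cdot\prod_{i=1}^j(u_i\circ\varphi^{-1}).
\]
We prove by induction on $r$ that, for all $j$:
\begin{itemize}
\item[(a)] $(\rho,\varphi)\mapsto\Pi_j(\varphi)\rho$ is $C^r$ with values in $Y_{j,r}$;
\item[(b)] $\varphi\mapsto\Pi_j(\varphi)$ is $C^r$ with values in $L(H^{s-1};Y_{j,r+1})$.
\end{itemize}
By (F2) and Lemma \ref{smooth}(b) with $t=\tau=s-1$, the operator $u\mapsto u\circ\varphi^{-1}$ depends continuously on $\varphi$ in $L(H^s;H^{s-1})$. As $H^{s-1}$ is an algebra, (a) holds for $r=0$. By \eqref{push}, the map in (b) is locally Lipschitz for $r=0$.

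Assume (a) and (b) for some $r$. The partial derivative of $\Pi_j(\varphi)\rho$ in $\rho$ is $\Pi_j(\varphi)$, which is $C^r$ by (b). By \eqref{push}, applied to $\rho u_1\cdots u_j$, its partial derivative in $\varphi$ is
\[
h\mapsto-\sum_i\partial_i\big[(\Pi_{j+1}(\varphi)\rho)(\,\cdot\,,\dots,\cdot\,,h_i)\big].
\]
By (a) for $j+1$, this is $C^r$ with values in $L(H^s;Y_{j,r+1})$. So (a) holds for $r+1$. The same formula, read as an operator acting on $\rho$, together with (b) for $j+1$, gives (b) for $r+1$.

Now let $v=u\circ\varphi^{-1}$. With $\operatorname{adj}$ denoting the adjugate matrix,
\[
v=\Pi(\varphi)(u\det d\varphi),\qquad dv=\Pi(\varphi)(du\cdot\operatorname{adj}d\varphi).
\]
Both arguments of $\Pi(\varphi)$ are continuous polynomials in $(u,\varphi-\id)$ with values in $H^{s-1}$. By (a) with $j=0$, both $v$ and $dv$ are $C^r$ with values in $H^{s-1-r}$. Hence $v=(1-\Delta)^{-1}(v-\operatorname{div}dv)$ is $C^r$ with values in $H^{s-r}$.
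\end{proof}

Since $\varphi^{-1}-\id=(\id-\varphi)\circ\varphi^{-1}$, this proves sufficiency in Theorem \ref{thm1}(ii).

\section{Maps of a closed manifold}\label{sec3}

\subsection{Preliminaries}

The space $H^t(M)$ is defined through charts and a partition of unity. For $s>n/2$, $H^s(M,N)$ carries the Hilbert manifold structure described in \cite[Sections 3, 4 and Appendix B]{IKT}, and smooth maps are dense in it. We need two properties of this structure. Suppose that $g_0$ maps a closed coordinate ball $\overline B$ of $M$ into a chart of $N$, and identify maps with their coordinate expressions.
\begin{itemize}
\item[(M1)] For $\tilde\chi\in C_c^\infty(B)$, the map $g\mapsto\tilde\chi g\in H^s(\R^n,\R^d)$ is defined and smooth near $g_0$.
\item[(M2)] For small $w\in H^s(\R^n,\R^d)$ supported in a fixed compact subset of $B$, the map $g_0+w\in H^s(M,N)$ is defined and depends smoothly on $w$.
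\end{itemize}

\subsection{Proof of Theorem \ref{thm2}: sufficiency}

(i) Fix $g_0\in H^s_k(M,N)$. Choose a finite partition of unity $(\chi_i)$ on $M$, with $\chi_i$ supported in a coordinate ball $B_i$ whose closure is mapped by $g_0$ into a chart of $N$. Let $\psi_i$ be a cutoff in that chart, equal to one near $g_0(\overline{B_i})$. Let $\tilde\chi_i\in C_c^\infty(B_i)$ equal one near $\supp\chi_i$. For $g$ near $g_0$, the function $\chi_i\cdot(f\circ g)$ is given in coordinates by
\[
\chi_i\cdot\big((\psi_if)\circ(\tilde\chi_ig)\big).
\]
The map $f\mapsto\psi_if\in H^\sigma(\R^d)$ is bounded and linear. The map $g\mapsto\tilde\chi_ig\in\U_{\chi_i}$ is smooth by (M1). If $\sigma-r$ is admissible, Proposition \ref{local} and Lemma \ref{smooth} show that each of these terms is $C^r$ with values in $H^t$. So is their sum $f\circ g$.

(ii) Fix $\varphi_0\in\D^s(M)$. By Lemma \ref{straight} with $m=0$ and by (M1), $M$ has a finite cover by coordinate neighborhoods $V_i$ with the following property. For $\varphi$ near $\varphi_0$, one has $\varphi=\Lambda_i\circ\Phi_{i,\varphi}$ on $V_i$ in coordinates, and $\Phi_{i,\varphi}\in\D^s(\R^n)$ depends smoothly on $\varphi$. Let $(\chi_i)$ be a subordinate partition of unity. The function $(\chi_i\iota)\circ\varphi^{-1}$ is supported in a fixed compact subset of a chart, and in that chart it equals $(\chi_i\iota)\circ\Phi_{i,\varphi}^{-1}\circ\Lambda_i^{-1}$. By Proposition \ref{inverse} it is $C^r$ in $\varphi$ with values in $H^{s-r}$. Summing over $i$ gives the claim. \qed

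\section{Optimality of the exponents}\label{sec4}

Here we prove necessity in Theorems \ref{thm1} and \ref{thm2}, and deduce Corollary \ref{cor}. We use the elementary fact that, for $\chi\in C_c^\infty(\R^n)$ and $t\ge0$,
\begin{equation}\label{wave}
\lambda^{-t}\|\chi\cos(\lambda x_1)\|_t\to2^{-1/2}\|\chi\|_0\qquad(\lambda\to\infty).
\end{equation}

\begin{Lemma}\label{cap}
Let $\tau\le d/2+1$, and let $u\in C_c^\infty(\R^d)$ with $u(0)=0$. Then there are functions $v\in C_c^\infty(\R^d)$ that agree with $u$ near $0$, are supported in a prescribed neighborhood of $0$, and have arbitrarily small norm $\|v\|_\tau$.
\end{Lemma}

\begin{proof}
An element of $H^{-\tau}$ that annihilates $C_c^\infty(\R^d\setminus\{0\})$ is supported at $0$. Its Fourier transform is a polynomial of degree less than $\tau-d/2\le1$. So it is a multiple of the Dirac mass and annihilates $u$. By the Hahn--Banach theorem, $u$ is an $H^\tau$-limit of functions $u_j\in C_c^\infty(\R^d\setminus\{0\})$. Take $v=\psi\,(u-u_j)$ with a fixed cutoff $\psi$.
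\end{proof}

\subsection{The composition map}

Let $\U$ be $\E^s_k(\R^n)$ or $H^s_k(M,N)$ or, when $s\le n/2+1$, a nonempty open subset of one of these. Assume that $\mu:H^\sigma\times\U\to H^t$ is $C^r$, and put $\tau=\sigma-r$.

\emph{Step 1: a normal form.} We claim that $\U$ contains a smooth map $g_0$ which, in suitable charts, equals $(x_1,\dots,x_k,0,\dots,0)$ on a ball $B$ centered at $0$. Start with any smooth $g\in\U$.

If $s\le n/2+1$, then $k=0$. Choose charts with $g(0)=0$. By Lemma \ref{cap} in dimension $n$, an arbitrarily small change makes $g$ vanish near $0$.

Otherwise, apply the rank theorem at a point where $g$ has its maximal rank $k'\ge k$; on $\R^n$ simply take $g=\id$. In suitable charts $g(x)=(x_1,\dots,x_{k'},0,\dots,0)$. Multiply the components of index greater than $k$ by $1-\psi$, where $0\le\psi\le1$ has small support and equals one near $0$. The first $k$ components are unchanged, so the new map lies in $\U$.

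\emph{Step 2: reduction to a linear estimate.} Fix $\chi\in C_c^\infty(B)$ equal to one near $0$, and $\tilde\chi\in C_c^\infty(B)$ equal to one on $\supp\chi$. Let $g=g_0+w$, where $w\in H^s$ is supported in $\supp\tilde\chi$ and small enough that $g\in\U$. We show that
\begin{equation}\label{lin}
\|\chi\cdot(f\circ g)\|_t\le C_g\|f\|_\tau\qquad\text{for all }f\in\mathcal S(\R^d).
\end{equation}
Let $\psi$ be a cutoff in the target chart, equal to one near $g(\supp\chi)$. For small $y\in\R^d$ we have $\chi\,\mu(\psi f,g+\tilde\chi y)=\chi\,f(g+y)$. By (M2), the left side is a $C^r$-function of $(f,y)$ with values in $H^t$, where $f$ carries the $H^\sigma$-norm. Its $y$-derivatives at $y=0$ are therefore continuous and linear in $f$. Thus
\[
\|\chi\cdot(\partial^\nu f\circ g)\|_t\le C_g\|f\|_\sigma\qquad(|\nu|\le r).
\]
The operator $P=\sum_{|\nu|\le r}(-1)^{|\nu|}\partial^{2\nu}$ has symbol comparable to $\langle\xi\rangle^{2r}$. Hence any $f\in\mathcal S$ equals $\sum_{|\nu|\le r}\partial^\nu f_\nu$, where $f_\nu=(-1)^{|\nu|}\partial^\nu P^{-1}f\in\mathcal S$ and $\|f_\nu\|_\sigma\le C\|f\|_\tau$. This proves \eqref{lin}.

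\emph{Step 3: $t\le s$.} If $t>s$, take $w=(w_1,0,\dots,0)$ with $w_1\in H^s\setminus H^t$ small and supported where $\chi=1$. A function $f$ equal to $y_1$ on a large ball then violates \eqref{lin}.

\emph{Step 4: the trace conditions.} Let $m=d-k$ and write $y=(y',y'')\in\R^k\times\R^m$. Choose real Schwartz functions $\psi_1(y')$ and $\psi_2(y'')$ that equal one at the origin and have Fourier transforms supported in the unit ball.

If $m>0$, apply \eqref{lin} to $g_0$ and $f=\psi_1(y')F(y'')$. This gives $|F(0)|\le C\|F\|_{\max(\tau,0)}$ for all $F\in\mathcal S(\R^m)$, and so $\tau>m/2$. This is the strict inequality required for $t=0$.

If $k\ge1$, apply \eqref{lin} to $g_0$ and $f=\cos(\lambda y_1)\psi_1(y')\psi_2(\lambda y'')$. For large $\lambda$ the spectrum of $f$ lies in $\lambda/2\le|\xi|\le3\lambda$, so $\|f\|_\tau\le C\lambda^{\tau-m/2}$. By \eqref{wave}, $\|\chi\cdot(f\circ g_0)\|_t\ge c\lambda^t$. Hence $\tau\ge t+m/2$, which completes the proof for $k\ge1$.

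If $k=0$, take $w=(\varepsilon\tilde\chi x_1,0,\dots,0)$ with $\varepsilon>0$ small. The argument just given for rank one then yields $\tau\ge t+(d-1)/2$.

\emph{Step 5: oscillations.} Let $k=0$, so that $g_0=0$ on $B$ and $\tau>d/2$. Define the positive nondecreasing function
\[
\kappa(a)=\inf\big\{\|f\|_\tau\ :\ f\in C_c^\infty(\R^d),\ f(y)=y_1\text{ for }|y|\le a\big\}.
\]
We claim that
\begin{equation}\label{kappa}
\liminf_{a\to0}a^{t/s-1}\kappa(a)>0 .
\end{equation}
Choose nonzero test functions $0\le\chi_j\le1$ with pairwise disjoint supports in $\{\chi=1\}$. Choose $\varepsilon_j\in(0,1]$ with $\sum_j\varepsilon_j\|\chi_j\|_0$ small. For frequencies $\lambda_j$ to be fixed, put $a_j=\lambda_j^{-s}$ and
\[
w=\Big(\sum_j\varepsilon_ja_j\chi_j\cos(\lambda_jx_1),\,0,\dots,0\Big).
\]
By \eqref{wave}, if each $\lambda_j$ is large enough, then $\|w\|_s\le\sum_j\varepsilon_j\|\chi_j\|_0$. So \eqref{lin} applies to $g=g_0+w$.

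Take $f_j$ equal to $y_1$ for $|y|\le a_j$, with $\|f_j\|_\tau\le2\kappa(a_j)$. Then
\[
\chi_j\,\chi\cdot(f_j\circ g)=\varepsilon_ja_j\chi_j^2\cos(\lambda_jx_1).
\]
Multiplication by $\chi_j$ is bounded on $H^t$. So \eqref{wave} and \eqref{lin} give, for large $\lambda_j$,
\[
c_j\,a_j^{1-t/s}\le\|\chi\cdot(f_j\circ g)\|_t\le2C_g\,\kappa(a_j),
\]
where $c_j>0$ does not depend on the frequencies. If \eqref{kappa} failed, we could choose the $\lambda_j$ so that also $\kappa(a_j)\le c_ja_j^{1-t/s}/j$. This would give $j\le2C_g$ for all $j$, a contradiction.

Testing with $f(y)=a\phi(y/a)$, where $\phi\in C_c^\infty$ equals $y_1$ on the unit ball, gives $\kappa(a)\le Ca^{1+d/2-\tau}$ for $a\le1$. So \eqref{kappa} forces $\tau\ge d/2+t/s$. If $t=s$, then \eqref{kappa} says that $\kappa(a)$ does not tend to zero, and Lemma \ref{cap} forces $\tau>d/2+1$. Together with Steps 3 and 4, this shows that $\tau$ is admissible. \qed

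\begin{proof}[Proof of Corollary \ref{cor}]
The stated conditions say exactly that $\tau=s$ is admissible for $d=n$ and $k=0$. If they hold, apply Theorem \ref{thm2}(i) to the components of $\iota\circ f$.

Conversely, suppose that all the compositions lie in $H^t$. Choose a smooth curve $c$ in $M$ and $\pi\in C_c^\infty(\R^p)$ with $\pi\circ\iota\circ c=\id$ near $0$. For $u\in H^s(M)$ and small $\varepsilon>0$, the map $f=c\circ(\varepsilon u)$ lies in $H^s(M,M)$. Smooth functions preserve $H^t\cap L^\infty$, so $\varepsilon\,u\circ g=\pi\circ\iota\circ f\circ g\in H^t$ for every $g\in H^s(M,M)$. By the closed graph theorem, $u\mapsto u\circ g$ is bounded from $H^s$ to $H^t$. This gives \eqref{lin} with $\tau=s$, and Steps 3--5 use nothing else. Hence $s$ is admissible.
\end{proof}

\subsection{The inverse map}

Assume that the map in part (ii) of either theorem is $C^r$, and let $\psi\in\D^s$. Let $X$ be a smooth compactly supported vector field with flow $\Theta_\vartheta$. The curve $\vartheta\mapsto\Theta_{-\vartheta}\circ\psi^{-1}$ is smooth in $\D^s$, because right composition with $\psi^{-1}$ is a bounded linear operator on $H^s$. Its image under inversion is $\psi\circ\Theta_\vartheta$. Differentiating at $\vartheta=0$ shows that $X^j(\iota\circ\psi)$ is locally in $H^t$ for $j\le r$; on $\R^n$ we take $\iota=\id$.

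Let $X$ be a coordinate vector field near a given point. Since $\langle\xi\rangle^r$ is comparable to $1+\sum_i|\xi_i|^r$, we conclude that $\iota\circ\psi$ is locally in $H^{t+r}$. If $t+r>s$, this fails for $\psi=\id+w$ in a chart, where $w\in H^s\setminus H^{t+r}$ is small and compactly supported. Hence $t+r\le s$. This completes the proofs of Theorems \ref{thm1} and \ref{thm2}. \qed

\appendix
\section{Appendix}

We prove Lemma \ref{osc}. Let $f=\sum_{j\ge0}f_j$ be a Littlewood--Paley decomposition, with $\hat f_j$ supported in $|\xi|\le2^{j+1}$.

(i) Put $\tau=d/2+\alpha$ and $c_j=2^{j\tau}\|f_j\|_0$, so that $\sum_jc_j^2\le C\|f\|_\tau^2$. Let $v$ have spectrum in $|\xi|\le2^{j+1}$. Sobolev's inequality on cubes of side $2^{-j}$ and Bernstein's inequality give
\[
\sum_{\ell(Q)=2^{-j}}\sup_Q|v|^2\le C2^{jd}\|v\|_0^2 .
\]
Counting overlaps, we obtain for every dyadic $\ell$
\[
\sum_{\ell(Q)=\ell}\sup_{7Q}|v|^2\le C\max(\ell^{-d},2^{jd})\|v\|_0^2 .
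\]
If $2^j\ell\le1$, use $E_L(f_j,7Q)\le C\ell^{L+1}\sup_{7Q}|\nabla^{L+1}f_j|$. Otherwise use $E_L(f_j,7Q)\le\sup_{7Q}|f_j|$. This gives
\[
\ell^{-\alpha}\Big(\sum_{\ell(Q)=\ell}E_L(f,7Q)^2\Big)^{1/2}\le C\sum_j\min\big\{(2^j\ell)^{L+1-\tau},(2^j\ell)^{-\alpha}\big\}\,c_j .
\]
Young's inequality for sequences proves (i).

(ii) Put $c_j=2^{j(d/2+\beta)}\|f_j\|_0$. Bernstein's inequality gives
\[
\delta^{-\beta}\omega_f(\delta)\le C\sum_j\min\big\{(2^j\delta)^{1-\beta},(2^j\delta)^{-\beta}\big\}\,c_j ,
\]
and Young's inequality applies again.

(iii) Let $\Delta_hu=u(\cdot+h)-u$. By Plancherel's theorem,
\[
\|u\|_t^2\le C\|u\|_0^2+C\int_0^{1/(K+1)}\|\Delta_h^{K+1}u\|_0^2\,h^{-1-2t}\,dh .
\]
If $x\in I$ and $|I|/2<(K+1)h\le|I|$, then $|\Delta_h^{K+1}u(x)|\le2^{K+1}E_K(u,3I)$. Splitting the integral accordingly proves (iii). \qed

\end{document}
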